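\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\Id}{Id}
\newcommand{\rg}{\operatorname{rg}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Fav}{\mathrm{F}}
\newcommand{\inc}{\hookrightarrow}
\newcommand{\Ame}{A_{-1}}
\newcommand{\Tme}{T_{-1}}
\newcommand{\ABC}{A_{BC}}
\newcommand{\Ft}{\mathcal{F}_t}
\newcommand{\dX}{\partial X}

\title[Perturbation of Analytic Semigroups]
{Perturbation of Analytic Semigroups via Estimates on the Real Axis}
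\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Analytic semigroup, perturbation, resolvent, admissibility, Favard space}
\subjclass[2020]{47D06, 47A55, 34G10}

\begin{document}

\begin{abstract}
Adler, Bombieri and Engel proved that $(\Ame+BC)|_X$ generates an analytic semigroup of the same angle as $A$ if the range of $B$ and the domain of $C$ satisfy two inclusions involving intermediate spaces. We give a short and elementary proof of their theorem, including all of its admissibility assertions. The perturbation is estimated only for real times and real spectral parameters. Analyticity and the angle then follow from a comparison lemma for resolvents on the positive real axis. The argument also yields the optimal exponent in the bound for the input-output map.
\end{abstract}

\maketitle

\section{Introduction}

Consider on a Banach space $X$ the abstract Cauchy problem
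\[
\tag{ACP}
\begin{cases}
\frac{d}{dt}\,x(t)=Gx(t),&t\ge0,\\
x(0)=x_0.
\end{cases}
\]
For parabolic equations one expects $G$ to generate an analytic semigroup. Often this is known for a simpler operator $A$, from which $G$ differs both in its action and in its boundary conditions. The two changes can be encoded together by writing
\[
G=(\Ame+BC)|_X,
\]
where $B$ takes values in the extrapolation space $X_{-1}$ and $C$ is defined on a space $Z$ between $D(A)$ and $X$.

\smallbreak
In \cite[Thm.~2.4]{ABE:15} Adler, Bombieri and Engel gave conditions on the range of $B$ and on $Z$ under which $B$ and $C$ are admissible and $G$ generates an analytic semigroup of the same angle as $A$. Their proof obtains admissibility from a vector-valued Young inequality. It then invokes the Weiss--Staffans perturbation theorem in the form \cite[Thm.~10]{ABE:14}, cf.\ \cite{Wei:94} and \cite[Chap.~7]{Sta:05}. To find the angle, it shows that the hypotheses survive the rotations $A\mapsto e^{i\varphi}A$ and assembles a holomorphic semigroup from the semigroups on the rays.

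\smallbreak
A second known route starts from the formula
\begin{equation}\label{eq:known}
R(\mu,G)=\bigl(\Id-R(\mu,\Ame)BC\bigr)^{-1}R(\mu,A),
\end{equation}
see \cite{Gre:87} and \cite[Thm.~2.3.(e)]{AE:16}, and estimates its ingredients for complex $\mu$. Resolvent estimates of this kind were used for boundary perturbations by Greiner--Kuhn \cite[Thm.~2.6]{GK:91} and for boundary feedback by Lasiecka--Priyasad--Triggiani \cite{LPT:22}. Amansag--Bounit--Driouich--Hadd \cite{ABDH:20} combine them with the Weiss--Staffans theorem. The closest abstract results are those of Haak--Haase--Kunstmann \cite{HHK:06} on sectorial operators under small factorized perturbations between intermediate spaces. On the admissibility side, the use of power bounds for the kernels of an analytic system is classical, cf.\ \cite[Sect.~5.7]{Sta:05}.

\smallbreak
In this note we prove the whole theorem from three such bounds for real $t>0$. Integrating them gives all admissibility assertions. Inserting their Laplace transforms into \eqref{eq:known} for \emph{real} $\mu=r$ gives
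\begin{equation}\label{eq:small-o}
\|R(r,G)-R(r,A)\|=o(1/r)\quad\text{as }r\to+\infty.
\end{equation}
The point is that nothing more has to be known about the perturbation: by one Neumann series, \eqref{eq:small-o} alone forces $G$ to generate an analytic semigroup of the same angle as $A$.

\smallbreak
In Section~\ref{sec:PoG} we fix the setting and prove Theorem~\ref{thm:main}. The comparison principle just described is Lemma~\ref{lem:compare}. Section~\ref{sec:ex} contains the application to boundary perturbations and an example showing that our exponents cannot be improved. The Appendix records the usual resolvent criterion for analyticity in the form in which we use it.

\section{Perturbation of Generators}\label{sec:PoG}

\subsection{The Abstract Setting}

All Banach spaces are complex. Let $A$ generate a $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$ with growth bound $\omega_0(A)$. Its extension to the extrapolation space $X_{-1}$ is written $(\Tme(t))_{t\ge0}$ and has generator $\Ame$ with domain $X$, cf.\ \cite[Sect.~II.5.a]{EN:00}. We write $[D(S)]$ for the domain of an operator $S$ with the graph norm. Throughout, we are given
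\begin{itemize}
\item Banach spaces $U$ and $Z$ with continuous inclusions $[D(A)]\inc Z\inc X$,
\item operators $B\in\sL(U,X_{-1})$ and $C\in\sL(Z,U)$,
\end{itemize}
and we study
\[
\ABC:=(\Ame+BC)|_X,\qquad D(\ABC):=\bigl\{x\in Z:(\Ame+BC)x\in X\bigr\}.
\]
The \emph{input-output map} on $[0,t]$ is
\[
(\Ft u)(s):=C\int_0^s\Tme(s-\sigma)Bu(\sigma)\,d\sigma,\qquad s\in[0,t].
\]
It is initially considered for $u\in\rW^{2,p}([0,t],U)$ with $u(0)=u'(0)=0$. These functions are continuous and dense in $\rL^p([0,t],U)$.

\begin{nota}
Let $1\le p<\infty$. Following \cite{ABE:15}, we consider for some $t>0$ and $M\ge0$ the conditions
\begin{enumerate}[({A}1)]
\item $\rg(R(\mu,\Ame)B)\subseteq Z$ for some $\mu\in\rho(A)$,
\item $\int_0^t\Tme(t-s)Bu(s)\,ds\in X$ for all $u\in\rL^p([0,t],U)$,
\item $\int_0^t\|CT(s)x\|^p\,ds\le M\|x\|^p$ for all $x\in D(A)$,
\item $\Ft$ extends to a bounded operator on $\rL^p([0,t],U)$, whose norm we denote by $\|\Ft\|_p$,
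\item $1\in\rho(\Ft)$.
\end{enumerate}
Condition (A1) is \emph{compatibility} of $(A,B,C)$. Conditions (A2), (A3) and (A5) express that $B$, $C$ and $\Id_U$ are a \emph{$p$-admissible control, observation} and \emph{feedback operator}, respectively. Together, (A1)--(A4) mean that $(B,C)$ is \emph{jointly $p$-admissible}.
\end{nota}

\subsection{The Analytic Case}

Put $\Sigma_\theta:=\{z\in\CC\setminus\{0\}:|\arg z|<\theta\}$. A $C_0$-semigroup is \emph{analytic of angle} $\theta\in(0,\frac\pi2]$ if it has a holomorphic extension to $\Sigma_\theta$ which tends strongly to $\Id$ as $z\to0$ in each smaller sector. For $0<\alpha\le1$ the Favard space is
\[
\Fav_\alpha^A:=\Bigl\{x\in X:\sup_{0<t\le1}t^{-\alpha}\|T(t)x-x\|<\infty\Bigr\}.
\]
It does not change if a scalar is added to $A$. We use three textbook facts.
\begin{enumerate}[({F}1)]
\item If $(T(t))_{t\ge0}$ is analytic and $\omega_0(A)<0$, then $T(t)$ and $tAT(t)$ are bounded uniformly in $t>0$, see \cite[Sect.~2.5]{Paz:83}.
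\item In the same situation $(-A)^{-\alpha}=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}T(s)\,ds$ for $0<\alpha<1$, see \cite[Sect.~2.6]{Paz:83}.
\item An operator $G$ generates an analytic $C_0$-semigroup of angle $\theta$ if and only if $D(G)$ is dense and for each $\delta\in(0,\theta)$ there are $K,r_0>0$ such that
\[
\mu\in\rho(G)\quad\text{and}\quad\|\mu R(\mu,G)\|\le K
\qquad\text{for all }\mu\in\Sigma_{\frac\pi2+\delta}\text{ with }|\mu|\ge r_0,
\]
see \cite[Thm.~3.7.11]{ABHN:01} and the Appendix.
\end{enumerate}

\begin{thm}\label{thm:main}
Suppose that the semigroup generated by $A$ is analytic of angle $\theta\in(0,\frac\pi2]$ and that $\lambda>\omega_0(A)$, $\beta\ge0$ and $\gamma>0$ satisfy
\begin{enumerate}[(i)]
\item $\rg(R(\lambda,\Ame)B)\subseteq\Fav^A_{1-\beta}$,
\item $[D((\lambda-A)^\gamma)]\inc Z$,
\item $\kappa:=1-\beta-\gamma>0$.
\end{enumerate}
Then, for $1\le p<\infty$ and a suitable constant $M$, we have:
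\begin{enumerate}[(a)]
\item The triple $(A,B,C)$ is compatible.
\item The control operator $B$ is $p$-admissible if $p>\frac1{1-\beta}$, or if $\beta=0$ and $p=1$.
\item The observation operator $C$ is $p$-admissible if $p<\frac1\gamma$.
\item The pair $(B,C)$ is jointly $p$-admissible if $\frac1{1-\beta}<p<\frac1\gamma$, or if $\beta=0$ and $p=1$.
\item $\|\Ft\|_p\le Mt^\kappa$ for all $0<t\le1$ and all $p$. Hence $\Id_U$ is a $p$-admissible feedback operator.
\item $\ABC$ generates an analytic $C_0$-semigroup of angle $\theta$, and for all large real $r$
\begin{equation}\label{eq:close}
\|R(r,\ABC)-R(r,A)\|_{\sL(X)}\le Mr^{-1-\kappa}.
\end{equation}
\end{enumerate}
\end{thm}

This contains \cite[Thm.~2.4]{ABE:15}, where (e) is stated for exponents $\varepsilon<\kappa$ and $\frac1{1-\beta}\le p<\frac1\gamma$. Hypotheses (i) and (ii) enter only through the next lemma. From now on $M$ denotes a constant which may change from line to line.

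\begin{lem}\label{lem:kernels}
Under the hypotheses of Theorem~\ref{thm:main} we have for all $t>0$
\begin{align}
\|\Tme(t)B\|_{\sL(U,X)}&\le Me^{\lambda t}\,t^{-\beta},\label{eq:k1}\\
\|T(t)\|_{\sL(X,Z)}&\le Me^{\lambda t}\,t^{-\gamma},\label{eq:k2}\\
\|\Tme(t)B\|_{\sL(U,Z)}&\le Me^{\lambda t}\,t^{-\beta-\gamma}.\label{eq:k3}
\end{align}
The three operator functions are continuous on $(0,\infty)$ in the indicated norms.
\end{lem}

\begin{proof}
Passing to $A-\lambda$, we may take $\lambda=0>\omega_0(A)$. Set $E:=\Ame^{-1}B\in\sL(U,X)$. By (i) and the uniform boundedness principle, $\|E-T(t)E\|\le Mt^{1-\beta}$ for all $t>0$. Since $A\int_0^tT(s)x\,ds=T(t)x-x$, we have for $u\in U$
\[
\Tme(t)Bu=AT(t)Eu=\frac1t\,AT(t)\int_0^t\bigl(Eu-T(s)Eu\bigr)\,ds-\frac1t\,T(t)\bigl(Eu-T(t)Eu\bigr).
\]
By (F1) both terms have norm at most $Mt^{-\beta}\|u\|$, which is \eqref{eq:k1}. Next, (ii), (F2) and (F1) give
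\[
\|T(t)\|_{\sL(X,Z)}\le M\|(-A)^\gamma T(t)\|=M\|(-A)^{\gamma-1}AT(t)\|
\le M\int_0^\infty\frac{ds}{s^\gamma(t+s)}\le Mt^{-\gamma}.
\]
Now \eqref{eq:k3} follows from $\Tme(t)B=T(\frac t2)\,\Tme(\frac t2)B$. Finally, $T(\cdot)$ is continuous from $(0,\infty)$ to $\sL(X)$, and for $t>2\tau>0$ we have $T(t)=T(\tau)T(t-\tau)$ and $\Tme(t)B=T(\tau)T(t-2\tau)\Tme(\tau)B$. This gives the continuity assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) For $r>\lambda$ the operators $R(r,A)$ and $R(r,\Ame)B$ are the Laplace transforms of $T(\cdot)$ and $\Tme(\cdot)B$. For $\alpha<1$ we have $\int_0^\infty e^{-(r-\lambda)t}t^{-\alpha}\,dt=\Gamma(1-\alpha)(r-\lambda)^{\alpha-1}$. Hence the Laplace integrals converge in the norms of Lemma~\ref{lem:kernels}, and for all large $r$
\begin{equation}\label{eq:laplace}
\begin{gathered}
\|R(r,\Ame)B\|_{\sL(U,X)}\le Mr^{\beta-1},\qquad
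\|R(r,A)\|_{\sL(X,Z)}\le Mr^{\gamma-1},\\
\|R(r,\Ame)B\|_{\sL(U,Z)}\le Mr^{-\kappa}.
\end{gathered}
\end{equation}
In particular, $R(r,\Ame)B$ maps into $Z$.

\smallbreak
In (b)--(e) let $0<t\le1$ be arbitrary.

\smallbreak
(b) By \eqref{eq:k1} the integrand in (A2) is a measurable $X$-valued function of norm at most $M(t-s)^{-\beta}\|u(s)\|$. For the stated values of $p$ the function $s^{-\beta}$ lies in $\rL^{p'}[0,1]$, where $\frac1p+\frac1{p'}=1$. By H\"older's inequality the integral exists in $X$.

\smallbreak
(c) By \eqref{eq:k2} we have $\|CT(s)x\|\le Ms^{-\gamma}\|x\|$ on $(0,1]$, and $s^{-\gamma}\in\rL^p[0,1]$ if $p<\frac1\gamma$.

\smallbreak
(d) and (e) Let $u$ be continuous. By \eqref{eq:k3} the integral defining $(\Ft u)(s)$ exists in $Z$, depends continuously on $s$, and
\[
\|(\Ft u)(s)\|\le M\int_0^s\sigma^{\kappa-1}\|u(s-\sigma)\|\,d\sigma.
\]
The scalar inequality $\|k*g\|_p\le\|k\|_1\|g\|_p$ yields $\|\Ft\|_p\le Mt^\kappa$ for every $p$. Thus (A4) holds, and so does (A5) as soon as $Mt^\kappa<1$. Together with (a)--(c) this proves (d) and (e).

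\smallbreak
(f) Let $r$ be large and $f\in X$. A vector $x$ belongs to $D(\ABC)$ and solves $(r-\ABC)x=f$ if and only if $x\in Z$ and $(r-\Ame)x=f+BCx$, that is,
\[
x\in Z\quad\text{and}\quad x=R(r,A)f+R(r,\Ame)BCx.
\]
By \eqref{eq:laplace} we have $\|R(r,\Ame)BC\|_{\sL(Z)}\le\frac12$. So there is exactly one solution $x$, and $\|x\|_Z\le2\|R(r,A)f\|_Z\le Mr^{\gamma-1}\|f\|$. Therefore
\[
\|x-R(r,A)f\|=\|R(r,\Ame)BCx\|\le Mr^{\beta-1}\|x\|_Z\le Mr^{-1-\kappa}\|f\|.
\]
This shows that $r\in\rho(\ABC)$ and proves \eqref{eq:close}. Lemma~\ref{lem:compare} below, applied to $G=\ABC$, finishes the proof.
\end{proof}

The remaining lemma concerns two arbitrary operators and involves neither $B$ and $C$ nor any intermediate space.

\begin{lem}\label{lem:compare}
Let $A$ generate an analytic $C_0$-semigroup of angle $\theta\in(0,\frac\pi2]$ on $X$. Let $G$ be an operator on $X$ such that $\rho(G)$ contains all large real $r$ and
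\[
\eta(r):=r\,\|R(r,G)-R(r,A)\|\to0\quad\text{as }r\to+\infty.
\]
Then $G$ generates an analytic $C_0$-semigroup of angle $\theta$, too.
\end{lem}

\begin{proof}
For $x\in X$ we have $rR(r,A)x\to x$, hence $rR(r,G)x\to x$. Thus $D(G)$ is dense.

Fix $\delta\in(0,\theta)$ and take $K$ from (F3) for $A$. Let $\mu\in\Sigma_{\frac\pi2+\delta}$ with $r:=|\mu|$ large, and put
\[
Q_A:=\Id+(\mu-r)R(r,A),\qquad Q_G:=\Id+(\mu-r)R(r,G).
\]
By the resolvent equation $Q_A$ has the inverse $\Id+(r-\mu)R(\mu,A)$, of norm at most $1+2K$. Moreover, $\|Q_G-Q_A\|\le2\eta(r)$. Once $r$ is so large that $4(1+2K)\eta(r)\le1$, the Neumann series shows that $Q_G$ is invertible with $\|Q_G^{-1}\|\le2(1+2K)$. Since $\mu-G=Q_G\,(r-G)$, we conclude that $\mu\in\rho(G)$ and
\[
\|\mu R(\mu,G)\|=\|rR(r,G)\,Q_G^{-1}\|\le2(K+1)(1+2K).
\]
Hence $G$ satisfies the condition in (F3).
\end{proof}

\begin{rem}
The factorization of $\mu-G$ used above is the one behind the spectral mapping theorem for resolvents \cite[IV.1.13]{EN:00}. The proof is a version, uniform in $\mu$, of the classical argument that the resolvent set is stable under norm resolvent convergence, cf.\ \cite[Chap.~IV]{Kat:76}. Note also that the condition $\eta(r)\to0$ is symmetric in $A$ and $G$. So in Theorem~\ref{thm:main} the \emph{maximal} angles of analyticity in $(0,\frac\pi2]$ of the two semigroups coincide.
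\end{rem}

\section{Examples}\label{sec:ex}

\subsection{Boundary Perturbations}

We recover \cite[Cor.~3.7]{ABE:15}, using the same reduction as there. Let $A_m$ be an operator on $X$ with $D(A_m)\subseteq Z$, and let $L$ be a linear map from $D(A_m)$ to a Banach space $\dX$. Suppose that $A=A_m|_{\ker L}$ generates an analytic semigroup of angle $\theta$. Suppose further that, for some $\lambda>\omega_0(A)$, the map $L:\ker(\lambda-A_m)\to\dX$ has an inverse $L_\lambda\in\sL(\dX,X)$. Given $P\in\sL(Z,X)$ and $\Phi\in\sL(Z,\dX)$, set
\[
Gx:=A_mx+Px,\qquad D(G):=\{x\in D(A_m):Lx=\Phi x\}.
\]

\begin{cor}
If $\rg(L_\lambda)\subseteq\Fav^A_{1-\beta}$ and $[D((\lambda-A)^\gamma)]\inc Z$, where $\beta\ge0$, $\gamma>0$ and $\beta+\gamma<1$, then $G$ generates an analytic semigroup of angle $\theta$.
\end{cor}

\begin{proof}
Take $U:=X\times\dX$, $B(f,g):=f+(\lambda-\Ame)L_\lambda g$ and $Cx:=(Px,\Phi x)$. Then $R(\lambda,\Ame)B(f,g)=R(\lambda,A)f+L_\lambda g\in\Fav^A_{1-\beta}$, so Theorem~\ref{thm:main} applies. For $x\in Z$ and $y:=x-L_\lambda\Phi x$ we have
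\[
(\Ame+BC)x=\Ame y+A_mL_\lambda\Phi x+Px.
\]
This lies in $X$ exactly when $y\in D(A)$, that is, when $x\in D(G)$, and then it equals $Gx$. Hence $G=\ABC$.
\end{proof}

\subsection{A Diagonal Operator on $\ell^2$}

Let $\beta\ge0$ and $\gamma>0$ with $\kappa=1-\beta-\gamma>0$. On $X=U=\ell^2$ with unit vectors $e_n$, $n\ge1$, take
\[
A=\diag(-n),\qquad B=\diag(n^\beta),\qquad C=\diag(n^\gamma),\qquad Z=[D((-A)^\gamma)].
\]
Since $(1-e^{-nt})\,n^{\beta-1}\le t^{1-\beta}$, the hypotheses of Theorem~\ref{thm:main} hold with $\lambda=0$. For $t=\frac1n$ and the constant input $u=e_n$ we find $(\Ft u)(s)=t^\kappa(1-e^{-s/t})e_n$. Thus $\|\Ft\|_p\ge t^\kappa\int_0^1(1-e^{-s})\,ds$ for these $t$. Moreover, $\ABC e_n=(n^{1-\kappa}-n)e_n$, so for large $n$
\[
\|R(n,\ABC)-R(n,A)\|\ge\frac1{2n-n^{1-\kappa}}-\frac1{2n}\ge\frac14\,n^{-1-\kappa}.
\]
Hence $\kappa$ cannot be replaced by a larger number, either in (e) or in \eqref{eq:close}.

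\section{Conclusions}

Theorem~\ref{thm:main} reduces to the real-time bounds of Lemma~\ref{lem:kernels} and two Neumann series. Compared with the arguments recalled in the Introduction, the proof
\begin{itemize}
\item does not use the Weiss--Staffans theorem, and obtains (f) independently of (b)--(e),
\item needs no interpolation theory and no embeddings between Favard spaces and fractional domains,
\item never estimates $B$ or $C$ at a complex time or a complex spectral parameter, and needs neither rotated generators nor the construction of a holomorphic extension from rays.
\end{itemize}

\appendix
\section{}

Fact (F3) is usually stated for bounded semigroups \cite[Thm.~3.7.11]{ABHN:01}: a densely defined operator $G$ generates an analytic $C_0$-semigroup of angle $\delta$ which is bounded on each smaller sector if and only if $\Sigma_{\frac\pi2+\delta}\subseteq\rho(G)$ and $\mu R(\mu,G)$ is bounded on each sector $\Sigma_{\frac\pi2+\delta'}$ with $\delta'<\delta$. For the reader's convenience we recall the routine rescaling which leads to (F3).

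\smallbreak
Let $G$ generate an analytic semigroup $S(\cdot)$ of angle $\theta$, and let $0<\delta<\delta'<\delta''<\theta$. Then $S(z)$ is bounded for $z\in\Sigma_{\delta''}$ with $|z|\le1$. By the semigroup law, $e^{-\omega z}S(z)$ is bounded on $\Sigma_{\delta''}$ for some $\omega>0$. Hence $(\mu-\omega)R(\mu,G)$ is bounded on $\omega+\Sigma_{\frac\pi2+\delta'}$. This set contains all $\mu\in\Sigma_{\frac\pi2+\delta}$ of large modulus, and the condition in (F3) follows.

\smallbreak
Conversely, assume this condition, fix $\delta\in(0,\theta)$ and put $\omega:=r_0/\cos\delta$. For $\nu\in\Sigma_{\frac\pi2+\delta}$ we have $\nu+\omega\in\Sigma_{\frac\pi2+\delta}$ and $|\nu+\omega|\ge\max\{|\nu|,\omega\}\cos\delta$. Therefore $\|\nu R(\nu,G-\omega)\|\le K/\cos\delta$. So $G-\omega$, and with it $G$, generates an analytic semigroup of angle $\delta$. By the identity theorem the extensions obtained for different $\delta<\theta$ agree.

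\begin{thebibliography}{99}

\bibitem{ABE:14}
M.~Adler, M.~Bombieri and K.-J.~Engel,
\emph{On perturbations of generators of $C_0$-semigroups},
Abstr. Appl. Anal. (2014), Art. ID 213020.

\bibitem{ABE:15}
M.~Adler, M.~Bombieri and K.-J.~Engel,
\emph{Perturbation of analytic semigroups and applications to partial differential equations},
arXiv:1505.01336 (2015).

\bibitem{AE:16}
M.~Adler and K.-J.~Engel,
\emph{Spectral theory for structured perturbations of linear operators},
arXiv:1606.05205 (2016).

\bibitem{ABDH:20}
A.~Amansag, H.~Bounit, A.~Driouich and S.~Hadd,
\emph{Staffans--Weiss perturbations for maximal $L^p$-regularity in Banach spaces},
arXiv:2003.02123 (2020).

\bibitem{ABHN:01}
W.~Arendt, C.~J.~K.~Batty, M.~Hieber and F.~Neubrander,
\emph{Vector-valued Laplace Transforms and Cauchy Problems},
Birkh\"auser, Basel, 2001.

\bibitem{EN:00}
K.-J.~Engel and R.~Nagel,
\emph{One-Parameter Semigroups for Linear Evolution Equations},
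Springer, New York, 2000.

\bibitem{Gre:87}
G.~Greiner,
\emph{Perturbing the boundary conditions of a generator},
Houston J. Math. \textbf{13} (1987), 213--229.

\bibitem{GK:91}
G.~Greiner and K.~G.~Kuhn,
\emph{Linear and semilinear boundary conditions: the analytic case},
in: Semigroup Theory and Evolution Equations (Delft, 1989), Dekker, New York, 1991, 193--211.

\bibitem{HHK:06}
B.~H.~Haak, M.~Haase and P.~C.~Kunstmann,
\emph{Perturbation, interpolation, and maximal regularity},
Adv. Differential Equations \textbf{11} (2006), 201--240.

\bibitem{Kat:76}
T.~Kato,
\emph{Perturbation Theory for Linear Operators},
2nd ed., Springer, Berlin, 1976.

\bibitem{LPT:22}
I.~Lasiecka, B.~Priyasad and R.~Triggiani,
\emph{Maximal $L^p$-regularity for an abstract evolution equation with applications to closed-loop boundary feedback control problems},
arXiv:2202.03249 (2022).

\bibitem{Paz:83}
A.~Pazy,
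\emph{Semigroups of Linear Operators and Applications to Partial Differential Equations},
Springer, New York, 1983.

\bibitem{Sta:05}
O.~J.~Staffans,
\emph{Well-Posed Linear Systems},
Cambridge University Press, Cambridge, 2005.

\bibitem{Wei:94}
G.~Weiss,
\emph{Regular linear systems with feedback},
Math. Control Signals Systems \textbf{7} (1994), 23--57.

\end{thebibliography}

\end{document}
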